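\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\BQH}{BQH}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\rk}{rk}
\newcommand{\p}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\amb}{\mathrm{amb}}

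\begin{document}

\title[Semisimple quantum cohomology]{Semisimple quantum cohomology of complete intersections in homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth complete intersection of ample divisors in a rational homogeneous space, of any Picard rank, has generically semisimple big quantum cohomology if and only if its Hodge numbers vanish off the diagonal. We list the complete intersections with this property. In Picard rank 1 and dimension at least 3, we also determine those whose small quantum cohomology is semisimple.
\end{abstract}

\maketitle

\section*{Introduction}

Dubrovin's conjecture \cite{Du} predicts that the big quantum cohomology $\BQH(Y)$ of a smooth complex projective variety $Y$ is (generically) semisimple exactly when $D^b(Y)$ has a full exceptional collection. By Hertling, Manin and Teleman \cite{HMT}, semisimplicity forces $Y$ to be \emph{Hodge--Tate}: $h^{p,q}(Y)=0$ for $p\neq q$. Perrin \cite{Pe} gave a sufficient condition for the semisimplicity of the small quantum cohomology $\QH(Y)$, and applied it to linear sections with $2c_1(Y)>\dim Y$ of certain homogeneous spaces. He also proved that $\BQH(Y)$ is semisimple for the hyperplane sections $\IG(2,2n)\subset\Gr(2,2n)$ and $F_4/P_4\subset E_6/P_6$, although $\QH(Y)$ is not (see also \cite{GMS}).

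The big quantum cohomology is now known to be semisimple for coadjoint varieties \cite{PS}, and indeed for all $G/P$ \cite{LLYZ}. Less is known for their complete intersections. Hu \cite{Hu} treated even-dimensional intersections of two quadrics. Galkin, Leung, Li and Xiong \cite{GLLX}, following Benedetti and Perrin \cite{BP}, decided when $\QH(Y)$ is semisimple for hyperplane sections of Grassmannians and of (co)adjoint varieties. Benedetti, Billi and Perrin \cite{BBP} proved that $\BQH(Y)$ is semisimple for a hyperplane section of $\IG(2,6)$.

We settle the question for all complete intersections. By a \emph{complete intersection} in $X$ we mean a smooth variety $Y$ of dimension $d=\dim X-k\geq1$ cut out by sections of $k\geq 1$ ample line bundles $L_1,\dots,L_k$. Our main result is the following (see Theorem \ref{thm-big}).

\begin{thm1}\label{main1}
Let $Y$ be a complete intersection in a rational homogeneous space $X=G/P$. Then $\BQH(Y)$ is semisimple if and only if $Y$ is Hodge--Tate.
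\end{thm1}

There is no assumption on the Picard rank, the degrees or the codimension, and $Y$ need not be Fano. Theorem \ref{thm-big} also lists all the semisimple cases. To state the list in Picard rank 1, we view sections of $\IG(2,2n)$ and $F_4/P_4$ as sections of $\Gr(2,2n)$ and $E_6/P_6$. By an \emph{adjoint variety} we mean one of $\OG(2,n)$ for $n\geq7$, $G_2/P_2$, $F_4/P_1$, $E_6/P_2$, $E_7/P_1$, $E_8/P_8$, in Bourbaki's numbering.

\begin{thm1}\label{main2}
Let $X$ have Picard rank $1$. Then $\BQH(Y)$ is semisimple if and only if $Y$ is a projective space, a quadric, a cubic surface, an even-dimensional intersection of two quadrics, or a linear section of codimension $k$ in the following list.
$$\begin{array}{l|l}
X & k\\ \hline
\Gr(2,2n+1),\ n\geq2 & 1,2,3,4\\
\OG(5,10) & 1,\dots,6\\
\Gr(2,6),\ E_6/P_6 & 1,2,4\\
\Gr(3,6),\ \OG(6,12),\ E_7/P_7 & 1,3\\
\LG(3,6),\ \Gr(3,7),\ \Gr(2,2n) \text{ for } n\geq4 & 1,2\\
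\Gr(3,8),\ \OG(7,14),\ \text{adjoint varieties} & 1
\end{array}$$
\end{thm1}

For the small quantum cohomology we obtain the optimal form of \cite[Theorem 3]{Pe} (see Section \ref{sec-small}).

\begin{thm1}\label{main3}
Let $X$ have Picard rank $1$ and let $\dim Y\geq3$. Then $\QH(Y)$ is semisimple if and only if $Y$ is a projective space, a quadric, or a linear section with $2c_1(Y)\geq\dim Y$ of one of
$$\begin{array}{llll}
\Gr(2,2n+1) & \OG(5,10) & \LG(3,6) & \Gr(3,7)\\
\Gr(3,8) & \OG(2,2n+1) & F_4/P_1 & G_2/P_2.
\end{array}$$
\end{thm1}

Its proof uses a localisation of the radical which, unlike \cite[Theorem 1]{Pe}, needs no positivity (see Corollary \ref{cor-rad}).

\begin{thm1}\label{main4}
Let $X$ be cominuscule, adjoint or coadjoint, of Picard rank $1$. Let $Y\subset X$ be a Fano complete intersection with $\dim Y\geq3$ and $c_1(Y)\geq2$. Then every nilpotent element of $\QH(Y)$ is killed by a power of the hyperplane class.
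\end{thm1}

The proof of Theorem \ref{main1} has three steps. Lefschetz pencils show that, if $Y$ is Hodge--Tate, then $X$ is fibred in varieties of large index. We then compute the class of $Y$ in the Grothendieck ring modulo $[\A^1]-1$. After deforming $Y$ if necessary, this class is an integer. We conclude with Iritani's blow-up formula \cite{Ir}. The idea of drawing additive invariants from that formula is due to Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY}. Our computation of classes is modelled on Kuznetsov's homological projective duality \cite{Ku}.

The Hodge--Tate complete intersections in $\p^n$ go back to Deligne \cite{De}. For hyperplane sections in Picard rank 1, the Hodge--Tate list is \cite[Conjecture 1.7]{GLLX}, where an unpublished proof is mentioned.

A variety with a full exceptional collection is Hodge--Tate. Theorem \ref{main1} therefore proves one implication of Dubrovin's conjecture for all complete intersections in homogeneous spaces. We do not prove the other, which amounts to constructing collections on the varieties of Theorem \ref{thm-big}.

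\setcounter{tocdepth}{1}
\tableofcontents

\section{Big quantum cohomology}

In this section we fix notation and derive a criterion for semisimplicity. We write $\HH(X)=H^*(X,\C)$ and use complex degrees.

\subsection{Reminders}
For $X$ smooth projective, $\BQH(X)$ denotes the even cohomology with the big quantum product. Its coefficients are series in Novikov variables $q^\beta$, with $\beta$ taken modulo torsion, and in coordinates $t$ on the even cohomology. Let $\nu(X)$ be the corank of its trace form over the fraction field of the coefficients. Then $\BQH(X)$ is semisimple if and only if $\nu(X)=0$. In that case $X$ is Hodge--Tate, and in particular has no odd cohomology \cite{HMT}.

Setting $t=0$ gives the small product, so $\BQH(X)$ is semisimple if $\QH(X)$ is. All complete intersections of a given type are deformation equivalent. They thus have the same Hodge numbers and the same quantum cohomology, and we may choose their equations freely.

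\subsection{The Grothendieck ring}
Let $K\supset\C$ be a field and let $\LL=[\A^1]\in K_0(\mathrm{Var}_K)$. We write $\equiv$ for congruence modulo $\LL-1$. For complex varieties, $S\sim S'$ means that $[S]-[S']$ is congruent to an integer, and $S\sim0$ means that $[S]$ is.

\begin{lemma}\label{lem-cut}
1. If $S\sim S'$ are smooth projective and $S$ is Hodge--Tate, then so is $S'$.

2. Let $S,S'$ be varieties over a variety $B$ and let $m\in\Z$. If $[S_u]\equiv[S'_u]+m$ over the residue field of each scheme point $u\in B$, then $[S]\equiv[S']+m[B]$.

3. If a split torus $T$ acts linearly on $\p^N_K$ and preserves a closed subvariety $S$, then $[S]\equiv[S^T]$.
\end{lemma}

\begin{proof}
1. The specialisation $E(x,x^{-1})$ of the Hodge--Deligne polynomial sends $\LL$ to $1$. For a smooth projective variety, its coefficient of $x^j$ is $(-1)^j\sum_{p-q=j}h^{p,q}$.

2. A relation at a generic point of $B$ spreads out over an open subset. Use Noetherian induction.

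3. Diagonalise the action and decompose $\p^N$ into coordinate tori $O$. The group $T$ acts on $O$ by translations through a subtorus $T_O$, which is a direct factor. So $S\cap O$ is a product with $T_O$, and its class is divisible by $\LL-1$ unless $T_O$ is trivial.
\end{proof}

Let $Y\subset X$ be the zero scheme of sections $s_i$ of line bundles $L_1,\dots,L_k$. These sections define a divisor $\cH\subset\p(\bigoplus L_i)$, which is the \emph{Cayley trick}. Its fibres are $\p^{k-1}$ over $Y$ and $\p^{k-2}$ elsewhere, so
\begin{equation}\label{eq-cayley}
[\cH]\equiv(k-1)[X]+[Y].
\end{equation}
For $X$ smooth, $\cH$ is smooth if and only if the $ds_i$ are independent along $Y$.

\begin{lemma}\label{lem-zero}
We have $S\sim0$ in the following cases.

1. $S$ is a projective bundle over some $G/P$, a quadric of any rank, or a smooth rational surface.

2. $S$ is fibred in quadrics over $\p^1$, with smooth odd-dimensional generic fibre.

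3. $S$ is a smooth even-dimensional intersection of two quadrics.
\end{lemma}

\begin{proof}
Case 1 follows from cell decompositions and from blowing up points. In case 2 the generic fibre is a split quadric by Tsen's theorem. Apply Lemma \ref{lem-cut}.2 over the smooth locus and case 1 to the remaining fibres. Case 3 reduces to case 2 by \eqref{eq-cayley}.
\end{proof}

\subsection{A criterion for semisimplicity}
Let $\widetilde X$ be the blow-up of a smooth projective variety $X$ along a smooth centre $Z$ of codimension $c\geq2$. Iritani \cite[Theorem 1.1 and Corollary 1.2]{Ir} proves that the big quantum cohomology of $\widetilde X$ is the product of that of $X$ and of $c-1$ copies of that of $Z$. This holds over an extension of the Novikov ring of $\widetilde X$, after an invertible formal change of variables $\HH(\widetilde X)\to\HH(X)\oplus\HH(Z)^{c-1}$ preserving parity. A Novikov variable of $X$ or $Z$ is sent to the variable of the corresponding curve class in $X$, times a power of an auxiliary invertible variable. Iritani and Koto \cite{IK} prove the same for the projective bundle of a vector bundle of rank $c$ on $Z$, with $c$ copies of $Z$.

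The next statement follows the approach of \cite{KKPY}. We include a proof.

\begin{prop}\label{prop-crit}
If $Y$ is smooth projective and $Y\sim0$, then $\BQH(Y)$ is semisimple.
\end{prop}

\begin{proof}
We first check that the substitutions above preserve the rank of the trace form of each factor. By the divisor and dimension axioms, a nonzero minor of this form is a series $f=\sum_\beta q^\beta e^{\beta\cdot t}f_\beta(t)$ with polynomials $f_\beta$. Choose $\beta_0$ with $f_{\beta_0}\neq0$ of least degree for an ample class on $X$ (on $Z$ for a projective bundle). There are finitely many effective classes of that degree. Hence some differential operator in $t$ with constant coefficients sends $f$ to $q^{\beta_0}e^{\beta_0\cdot t}$ plus terms of higher degree. This series has nonzero image. If the image of $f$ vanished, so would the images of all its derivatives, because the change of variables is invertible. So $f$ has nonzero image.

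It follows that $\nu(\widetilde X)=\nu(X)+(c-1)\nu(Z)$, and that $\nu$ takes the value $c\,\nu(Z)$ on a projective bundle as above. By Bittner \cite{Bi}, $K_0(\mathrm{Var}_\C)$ is generated by smooth projective varieties, with the relations $[\widetilde X]-[E]=[X]-[Z]$, where $E$ is the exceptional divisor. So $\nu$ extends to an additive map on $K_0(\mathrm{Var}_\C)$. It vanishes on the class of a point. It vanishes on the ideal $(\LL-1)$ since $\nu(X\times\p^1)=2\nu(X)$. Thus $\nu(Y)=0$.
\end{proof}

\section{Localisation of the radical}\label{sec-rad}

In this section $X=G/P$ has Picard rank 1, index $r=c_1(X)$ and hyperplane class $h$. Let $j:Y\to X$ be a general complete intersection of degrees $a_1,\dots,a_k$ and dimension $d\geq3$. Put $s=\sum a_i$ and $\kappa=\prod a_i^{a_i}$, and assume $c_1(Y)=r-s\geq2$. The quantum parameters of $X$ and $Y$ are $q$ and $Q$, of degrees $r$ and $r-s$.

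\subsection{Vanishing cohomology}
We recall some Lefschetz theory \cite[Chapters 2 and 3]{Vo}. There is an orthogonal decomposition $\HH(Y)=\HH_\amb\oplus V$, with $\HH_\amb=j^*\HH(X)$ and $V\subset H^d(Y)$. Let $\Gamma$ be the monodromy group of a Lefschetz pencil in which the last equation varies. Its space of invariants is $\HH_\amb$. The vanishing cycles span $V$ and are conjugate under $\Gamma$ up to sign.

The group $\Gamma$ acts on $\QH(Y)$ by algebra automorphisms. So $\QH_\amb=\HH_\amb[Q]$ is a subalgebra, and its orthogonal $V[Q]$ is a module over it. Since $V$ lies in a single degree and $\deg Q\geq2$, quantum multiplication by $h$ kills $V$.

\subsection{Inverting the hyperplane class}
A ring homomorphism $\QH(X)\to\QH(Y)$ is due to Galkin and Iritani. See the introduction of \cite{GLLX}, where a comparison of the following kind is conjectured.

\begin{thm}\label{thm-loc}
There is an isomorphism of graded rings $\QH(X)[h^{-1}]\simeq\QH(Y)[h^{-1}]$ sending $h$ to $h$ and $q$ to $\kappa Qh^s$.
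\end{thm}

\begin{proof}
Set $M=\QH(X)[Q]/(q-\kappa Qh^s)$, so that $M[h^{-1}]=\QH(X)[h^{-1}]$. It suffices to construct a surjection $\psi:M\to\QH_\amb$ of graded $\C[h,Q]$-algebras whose kernel is killed by $h^k$.

Let $(\phi_a)$ be a graded basis of $\HH(X)$ containing $1$ and $h$, with coordinates $t_a$. Put $\partial_a=\partial/\partial t_a$ and $D=z\partial_h$. Write $\sum_{m,c}q^mC^c_{ab,m}(t)\phi_c$ for the big product of $\phi_a$ and $\phi_b$, and $\sum_m q^mJ_m(t,z)=1+t/z+\cdots$ for the $J$-function of $X$. The divisor equation says $DJ_m=(h+mz)\cup J_m$. Put
$$E_m(x)=\prod_i\prod_{l=1}^{a_im}(a_ix+lz),\qquad I=\sum_mQ^mE_m(h)\cup J_m.$$
Define $E'_m$ and $I'$ in the same way, with $0\leq l<a_im$. We have $E_{m+n}(h)=E_m(h+nz)E_n(h)$ and $h^kE_m(h)=(h+mz)^kE'_m(h)$. With the quantum differential equation of $X$, these give
\begin{equation}\label{eq-I}
z\partial_a\,z\partial_bI=\sum_{m,c}Q^mC^c_{ab,m}(t)\,E_m(D)\,z\partial_cI,\qquad h^k\cup I=D^kI'.
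\end{equation}
The first equation also holds for $I'$ and $E'_m$.

Let $S_\tau$ be the fundamental solution of the quantum differential equation of $Y$, so that $z\partial_\alpha S_\tau=S_\tau\circ(\alpha\star_\tau)$. The quantum Lefschetz theorem (\cite[Theorem 2]{CG} and \cite[Theorem 1.1]{Co}) states that $j^*I=S_{\tau(t)}v$ for unique series $\tau\in\HH(Y)[[Q,t]]$ and $v\in\HH(Y)[z][[Q,t]]$, equal to $j^*t$ and $1$ modulo $Q$. By uniqueness they are homogeneous and $\Gamma$-invariant, hence ambient. Since $r-s\geq2$, homogeneity gives $I=e^{t/z}(1+O(z^{-2}))$ on the line $t\in\C h$. On this line we thus have $\tau=j^*t$ and $v=1$.

Set $u_a=\partial_a\tau(0)\in\QH_\amb$. Then $u_a=j^*\phi_a$ modulo $Q$, $u_1=1$ and $u_h=h$. For any indices $b_1,\dots,b_n$, the value of $S_\tau^{-1}z\partial_{b_1}\cdots z\partial_{b_n}j^*I$ at $t=0$, $z=0$ is the small product $u_{b_1}\cdots u_{b_n}$. So \eqref{eq-I} gives
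$$u_au_b=\sum_{m,c}C^c_{ab,m}(0)\,(\kappa Qh^s)^mu_c.$$
Hence $\psi(\phi_a)=u_a$ defines a homomorphism. It is onto by the graded Nakayama lemma.

Put $I'_a=z\partial_aI'$. On the line $\C h$, equation \eqref{eq-I} for $I'$ with $\phi_b=h$ rewrites $D^nI'_a$ in terms of other $D^{n'}I'_c$. The terms with $m=0$ have $n'<n$ and $n'+\deg\phi_c=n+\deg\phi_a$. The others have $n'+\deg\phi_c<n+\deg\phi_a$, since $s<r$. So the rewriting stops, and
$$D^nI'_a(0)=\sum_cy^c_{n,a}(z,Q)\,I'_c(0)$$
with polynomial coefficients. Modulo $z$, each step is an identity in $M$. Thus $h^n\phi_a=\sum_cy^c_{n,a}(0,Q)\phi_c$ in $M$. In particular the $\phi_a$ span $M$ over $\C[Q]$.

Let $x=\sum x_a(Q)\phi_a\in\ker\psi$. The elements $S_0^{-1}z\partial_aj^*I(0)$ reduce to $u_a$ modulo $z$, so they generate $\HH_\amb[z,Q]$ over $\C[z,Q]$. We can therefore lift the $x_a$ to polynomials $x_a(z,Q)$ with $\sum x_a\,z\partial_aj^*I(0)=0$. Applying $j_*$ and \eqref{eq-I} gives $\sum x_aD^kI'_a(0)=0$. The $I'_c(0)$ equal $\phi_c$ modulo $Q$, so they are independent over $\C[z,Q]$. Hence $\sum_ax_ay^c_{k,a}=0$ for all $c$. Setting $z=0$ gives $h^kx=0$.
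\end{proof}

Write $A(Y)=\QH(Y)/(Q-1)=A^\times(Y)\times A^0(Y)$, with $h$ invertible on the first factor and nilpotent on the second. We use the same notation for $X$.

\begin{cor}\label{cor-rad}
The algebra $A^\times(Y)$ is semisimple if and only if $A^\times(X)$ is, and
$$\dim A^\times(Y)/c_1(Y)=\dim A^\times(X)/c_1(X).$$
Moreover, Theorem \ref{main4} holds.
\end{cor}

\begin{proof}
The ring of Theorem \ref{thm-loc} is $R[h^{\pm1}]$, where $R$ is its part of degree $0$. The parameter $Q$ is invertible in it, since $h$ is nilpotent modulo $Q$. So $A^\times(Y)=R[h]/(h^{c_1(Y)}-u)$ for a unit $u\in R$. This algebra is \'etale of rank $c_1(Y)$ over $R$, and similarly for $X$. Finally, $A^\times(X)$ is semisimple for $X$ cominuscule \cite{CMP} and for $X$ adjoint or coadjoint \cite{CP,PS}. In these cases $R[h^{\pm1}]$ is reduced.
\end{proof}

\section{Hodge--Tate varieties}

In this section we show that the Hodge--Tate condition forces certain adjoint bundles to have no sections, and we draw the consequences.

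\subsection{Pencils}
We say that a mixed Hodge structure has property $(P_c)$ if $h^{p,q}=0$ whenever $p<c$ and $p\neq q$. This property passes to subquotients and extensions.

\begin{lemma}\label{lem-pencil}
Let $g:\cW\to\A^1$ be a projective morphism from a smooth variety. Assume that its fibres have dimension $d\geq1$ and that its critical points are finite in number and nondegenerate. Let $c\leq\lceil d/2\rceil$. If the cohomology of the smooth fibres has $(P_c)$, then so does $H_c^*(\cW)$. The same holds for the $(-1)$-eigenspaces of an involution of $\cW$ over $\A^1$.
\end{lemma}

\begin{proof}
We use the Leray spectral sequence and the vanishing cycle sequence of mixed Hodge theory \cite{PeSt}. Both are compatible with the involution. Let $U$ be the set of regular values and let $R^i=R^ig_*\mathbb Q|_U$.

For $i\neq d$, the variation $R^i$ has trivial monodromy, so it is constant. Since $H_c^*(U)$ has only the types $(0,0)$ and $(1,1)$, both $H_c^*(U,R^i)$ and the limit Hodge structures of $R^i$ have $(P_c)$.

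For $i=d$, every Hodge type $(p,q)$ of $R^d$ has $p\geq c$. For $p=q$ this follows from $c\leq\lceil d/2\rceil$. So the step $F^c$ of the Hodge filtration is everything. The same is then true for $H^*_c(U,R^d)$ and for the limit Hodge structures.

Thus $H_c^*(g^{-1}U)$ has $(P_c)$. The cohomology of a singular fibre maps to the limit cohomology, and the kernel is a quotient of the reduced cohomology of the Milnor fibres. Each node contributes a Hodge structure of rank one, hence of diagonal type. So the singular fibres have $(P_c)$ too, and the result follows.
\end{proof}

\begin{prop}\label{prop-adj}
Let $X$ be smooth projective of dimension $n\geq1$.

1. Let $Y$ be a Hodge--Tate complete intersection of dimension $d$, for very ample $L_1,\dots,L_k$. Put $m=\lceil d/2\rceil-1$. Then, for each $i$, the bundle $K_X+\sum_jL_j+mL_i$ has no nonzero section.

2. Let $L$ be very ample. If a double cover of $X$ branched along a smooth member of $|2L|$ is Hodge--Tate, then $K_X+(2\lceil n/2\rceil-1)L$ has no nonzero section. Here the cover is taken inside $\Tot(L)$.
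\end{prop}

\begin{proof}
1. Take $Y$ general, and let $Y_l$ be its intersection with $l$ general members of $|L_i|$. We show by induction that $Y_l$ has $(P_{m+1-l})$ for $l\leq m$.

The variety $Y_l$ is a member of a Lefschetz pencil in $|L_i|$ on a smooth variety $S$, with base locus $Y_{l+1}$. Blow up this locus and apply Lemma \ref{lem-pencil} to the complement of a smooth fibre. We find that the blow-up has $(P_{m+1-l})$. Its cohomology contains $H^*(Y_{l+1})(-1)$, so $Y_{l+1}$ has $(P_{m-l})$.

Thus $Y_m$ has $(P_1)$ and positive dimension, so $H^0(K_{Y_m})=0$. A nonzero section of $K_X+\sum L_j+mL_i$ would restrict to a nonzero section of $K_{Y_m}$ for general $Y_m$.

2. Put $m=\lceil n/2\rceil-1$. Let $X_l$ be the intersection of $l$ general members of $|2L|$, and let $W_l\to X_l$ be the double cover $w^2=s_0$, with $s_0$ general. Choose $s_1$ general and consider
$$\cW=\{w^2=s_0+us_1\}\subset\Tot(L|_{X_l})\times\A^1,$$
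with the involution $w\mapsto-w$. The projection to $u\in\A^1$ satisfies the assumptions of Lemma \ref{lem-pencil}. The part $s_1\neq0$ of $\cW$ is the total space of a line bundle, so the involution acts trivially on its cohomology with compact support. The part $s_1=0$ is $W_{l+1}\times\A^1$. Hence $H^*_c(\cW)^-\simeq H^{*-2}(W_{l+1})^-(-1)$.

By induction $H^*(W_m)^-$ has $(P_1)$. Therefore $H^0(K_{X_m}+L)=H^0(K_{W_m})^-=0$, and we conclude as before.
\end{proof}

\subsection{Divisors and covers}
Let $B$ be smooth projective of dimension $b$, with $H^1(\cO_B)=0$, and let $H$ be very ample. We call $(B,H)$ \emph{linear} if it is $(\p^b,\cO(1))$. It has \emph{minimal degree} if it is linear, a quadric, the Veronese surface or a rational normal scroll (this includes rational normal curves).

\begin{lemma}\label{lem-adj}
Assume that $b\geq1$ and that $K_B+lH$ has no nonzero section. Then $l\leq b$. If $l=b$, then $B$ is linear. If $l=b-1$, then $B$ has minimal degree.
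\end{lemma}

\begin{proof}
Let $l\geq b-1$ and let $C$ be a general curve section. By Kodaira vanishing and $H^1(\cO_B)=0$, the restriction $H^0(K_B+lH)\to H^0(K_C+(l-b+1)H)$ is onto. So $C$ is rational and $(l-b+1)\deg C\leq1$. A smooth variety with rational curve sections has minimal degree \cite{Fu}.
\end{proof}

A \emph{cover of degree $e$} of $(B,H)$ is a subvariety $w^e+s_1w^{e-1}+\dots+s_e=0$ of $\Tot(H)$, with $s_i\in H^0(iH)$.

\begin{prop}\label{prop-W}
Let $W$ be a smooth variety as in the left column. Then $W$ is Hodge--Tate if and only if the condition on the right holds, and in that case $W\sim0$.
$$\begin{array}{ll|l}
(a)&\text{member of }|2H| & B\text{ linear, or of minimal degree with $b$ odd}\\
(b)&\text{member of }|eH|,\ e\geq3 & b\leq1,\text{ or $B$ linear and } (e,b)=(3,3)\\
(c)&\text{cover of degree }2 & B\text{ linear, or of minimal degree with $b$ even}\\
(d)&\text{cover of degree }e\geq3 & b=0,\text{ or $B$ linear and } (e,b)=(3,2)\\
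(e)&w^2=s,\ s\in H^0(4H) & b=0,\text{ or $B$ linear and } b=2
\end{array}$$
\end{prop}

\begin{proof}
Under the stated conditions $W$ is finite, a quadric, a del Pezzo surface of degree $2$ or $3$, an even-dimensional intersection of two quadrics, or fibred over $\p^1$ in odd-dimensional quadrics. So $W\sim0$ by Lemma \ref{lem-zero}.

Conversely, let $W$ be Hodge--Tate of positive dimension. By Proposition \ref{prop-adj}, the bundle $K_B+lH$ has no section, where $l=e\lfloor b/2\rfloor$ in cases (a) and (b), $l=2\lceil b/2\rceil-1$ in case (c), and $l=4\lceil b/2\rceil-2$ in case (e). Lemma \ref{lem-adj} gives the stated conditions.

In case (d), all smooth covers are deformation equivalent. Choose $b+1$ sections of $H$ without common zero. They give a finite map from $\Tot(H)$ onto the complement of a point in $\p^{b+1}$. By Bertini's theorem we may take for $W$ the preimage of a general hypersurface $W_0$ of degree $e$. The cohomology of $W_0$ injects into that of $W$, so $W_0$ is Hodge--Tate. Case (b) gives $(e,b)=(3,2)$. Now $K_W$ is the pull-back of $K_B+2H$, so $B$ is linear by Lemma \ref{lem-adj}.
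\end{proof}

\subsection{Complete intersections in homogeneous spaces}
Let $X=G/P$. An \emph{elementary contraction} is a projection $X\to Z=G/P'$ whose fibre $F$ has Picard rank $1$. Ample line bundles on $X$ are very ample. A line bundle is globally generated if it has nonnegative degree on the fibres of all elementary contractions. We set
$$\delta(F)=2c_1(F)-\dim F.$$

\begin{prop}\label{prop-str}
Let $Y\subset X$ be a Hodge--Tate complete intersection. Then one of the following holds.

(A) $X$ is a projective space or a quadric, and $Y$ is a quadric, a cubic surface or an even-dimensional intersection of two quadrics in a linear subspace.

(B) $X=\p^f\times\p^1$, $d$ is even, and the $L_i$ have degrees $2,1,\dots,1$ on $\p^f$.

(C) For some elementary contraction, all the $L_i$ have degree $1$ on $F$, and $\dim Z+k\leq\delta(F)$.
\end{prop}

\begin{proof}
Let $n=\dim X$ and $m=\lceil d/2\rceil-1$. Given an elementary contraction, write $f=\dim F$ and $r=c_1(F)$, and let $a_j\geq1$ be the degree of $L_j$ on $F$. By Proposition \ref{prop-adj}, for each $i$ there is a contraction with
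\begin{equation}\label{eq-r}
r>\textstyle\sum_ja_j+ma_i.
\end{equation}
This gives $2r\geq2(k+m+1)\geq n+k$. If all the $a_j$ equal $1$ for one of these contractions, we are in case (C).

Otherwise each of them satisfies $2r\geq n+k+2\geq n+3$. For two distinct contractions, the fibre of one embeds in the base of the other. So $f+f'\leq n$, and $r+r'\leq n+2$. Hence one contraction satisfies \eqref{eq-r} for all $i$. Put $a=\max a_j\geq2$. Since $f=d+k-\dim Z$, inequality \eqref{eq-r} becomes
$$\dim Z+(f+1-r)+\sum_j(a_j-1)+m(a-2)\leq d-2m.$$
The right side is $1$ for $d$ odd and $2$ for $d$ even. The four terms on the left are nonnegative, and the third is positive. The second is $0$ only for $F=\p^f$, and $1$ only for a quadric. The solutions are exactly (A) and (B).
\end{proof}

The tables of dimensions and indices show that $\delta(F)>0$ only for $F=\p^f$, where $\delta=f+2$, and for the varieties in the first column of Table 1 (compare \cite[Conjecture 1.7]{GLLX}). The last column is used in the next section.

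$$\begin{array}{l|l|l}
F&\delta(F)&\text{condition on }(B,H)\\ \hline
\Gr(2,2n+1),\ n\geq2&4&\text{none}\\
\OG(5,10)&6&\text{none}\\
\LG(3,6),\ \Gr(3,7)&2&\text{none}\\
\Gr(3,8),\ \text{adjoint varieties}&1&\text{none}\\
Q_f,\ f\geq3&f&\text{linear, or minimal degree and $b+f$ odd}\\
\Gr(2,2n),\ n\geq4&4&b\leq1\\
\Gr(2,6),\ E_6/P_6&4,\ 8&b\leq1,\text{ or linear and }b=3\\
\OG(7,14),\ \IG(2,2n),\ n\geq4&3&b=0\\
\IG(2,6),\ F_4/P_4&3,\ 7&b=0,\text{ or linear and }b=2\\
\Gr(3,6),\ \OG(6,12),\ E_7/P_7&3,\ 5,\ 9&b=0,\text{ or linear and }b=2
\end{array}$$
\centerline{Table 1. Fibres with $\delta(F)>0$ other than projective spaces.}

\begin{lemma}\label{lem-prod}
In case (C), if $F$ is not a projective space, then $X=F\times Z$.
\end{lemma}

\begin{proof}
Let $G_F$ be the simple factor of the Levi subgroup of $P'$ which acts transitively on $F$. If its Dynkin diagram is a component of that of $G$, then $X=F\times Z$. Otherwise $G_F$ acts nontrivially on the tangent space of $Z$, whose dimension is less than $\delta(F)$.

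But $G_F$ has no nontrivial representation that small. For $F=Q_f$ the group is $\Spin_{f+2}$, or $G_2$ with $f=5$, or $\Spin_7$ with $f=6$, and nontrivial representations have dimension at least $f$. They have dimension at least $9$ for spinor varieties, at least $26$ in types $E$ and $F_4$, and at least $5$ in the other cases.
\end{proof}

\section{Semisimplicity of the big quantum cohomology}

When $X=F\times Z$ and $L_i=\cO(1)\boxtimes A_i$, we put
$$B=\p(A_1\oplus\dots\oplus A_k)\to Z,\qquad b=\dim B=\dim Z+k-1.$$
The tautological quotient $H$ on $B$ is very ample. In this section we prove the following result, which contains Theorem \ref{main1}. Theorem \ref{main2} is the case where $Z$ is a point and $B=\p^{k-1}$.

\begin{thm}\label{thm-big}
For a complete intersection $Y$ in $X=G/P$, the following are equivalent.

1. $\BQH(Y)$ is semisimple.

2. $Y$ is Hodge--Tate.

3. We are in case (A) or (B) of Proposition \ref{prop-str}, or in case (C) with $F$ a projective space, or else $X=F\times Z$ and $L_i=\cO(1)\boxtimes A_i$, where $F$ and $(B,H)$ appear in Table 1 and $b<\delta(F)$.
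\end{thm}

We know that 1 implies 2. In cases (A) and (B) we have $Y\sim0$ by Lemma \ref{lem-zero}. By Propositions \ref{prop-crit} and \ref{prop-str} and Lemma \ref{lem-prod}, it remains to prove two statements in case (C). If $Y$ is Hodge--Tate, then the condition of Table 1 holds. If this condition holds, or if $F$ is a projective space, then $Y\sim0$ for some smooth $Y$ of the given type.

\subsection{Projective bundles}
Let $F=\p^f$. Then $\pi:X\to Z$ is a projective bundle, and the equations of a general $Y$ are general sections of the globally generated bundles $\pi_*L_i$. We have $k\leq f$, since $d\geq1$ and $\dim Z+k\leq f+2$. The fibres of $Y\to Z$ are linear spaces. They have dimension $f-k$ outside a locus of codimension $f+2-k\geq\dim Z$, which is therefore finite. So $Y\sim0$.

\medskip

From now on $X=F\times Z$ and $b<\delta(F)$. Put $U=H^0(F,\cO(1))$. For a field $K\supset\C$ and $\ell\in U_K$, let $F_\ell\subset F_K$ be the zero locus of $\ell$. The equations of $Y$ form a section $\varphi$ of $U\otimes H$ on $B$. The divisor $\cH\subset F\times B$ of \eqref{eq-cayley} has fibre $F_{\varphi(u)}$ over $u\in B$, and $Y\sim\cH$. Since $H$ is globally generated, a general $\varphi$ is transversal to any given smooth locally closed cone in $U$.

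\subsection{Normal forms}\label{sub-nf}
Let $F$ be one of the varieties below, and let $G$ now denote the corresponding simply laced group. The Levi subgroup of the stabiliser of the highest weight line $U_0$ gives a grading $U=U_0\oplus U_1\oplus U_2\oplus U_3$. Here $U_1=\mathfrak u\cdot U_0$, where $\mathfrak u$ is the opposite nilradical. The space $U_3$ is zero in the first four cases and a line in the last three.
$$\begin{array}{c|ccccccc}
F&Q_{2m}&\Gr(2,n)&\OG(5,10)&E_6/P_6&\Gr(3,6)&\OG(6,12)&E_7/P_7\\
U_2&\C&\Lambda^2\C^{n-2}&\C^5&\C^{10}&\C^3\otimes\C^3&\Lambda^2\C^6&\C^{27}
\end{array}$$
Let $0\neq\ell\in U_K$. Since $U$ is irreducible, an element of $G(\C)$ makes the $U_0$-component of $\ell$ nonzero. An element of $\exp(\mathfrak u_K)$ then kills its $U_1$-component. We repeat this Gaussian elimination on $U_2$ with the derived Levi subgroup, which fixes $U_0$ and $U_3$, and so on. Thus $\ell$ is conjugate under $G(K)$ to a combination of fixed weight vectors. For the orbits and invariants of these representations over $\C$, we refer to \cite{SK,LM,Te}.

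\subsection{Quadrics, Grassmannians of lines, $\OG(5,10)$ and the Cayley plane}
In the first four cases the normal form is $\ell=\sum_{i=1}^\rho c_iv_i$, with $\rho=2,\lfloor n/2\rfloor,2,3$. The number of nonzero $c_i$ is the usual rank of $\ell$ (half the matrix rank for a skew form).

The $v_i$ are fixed by a maximal torus $T$ of $\Spin_{2m}$, $\SL_2^\rho$, $\SL_4$, $\Spin_8$ respectively. No root of $G$ is trivial on $T$. So $F^T$ consists of the $\chi(F)$ weight lines, and $\ell$ vanishes on all but $\rk\ell$ of them. Lemma \ref{lem-cut}.3 gives
\begin{equation}\label{eq-rank}
[F_\ell]\equiv\chi(F)-\rk\ell.
\end{equation}

For $\Gr(2,2n+1)$ and $\OG(5,10)$, the locus $\rk\ell<\rho$ has codimension $3$ and $5$. This equals $\delta(F)-1\geq b$. So a general $\varphi$ has rank $\rho$ outside a finite set, and $Y\sim0$ by Lemma \ref{lem-cut}.2.

For $Q_{2m}$, $\Gr(2,2n)$ and $E_6/P_6$, the locus $\rk\ell<\rho$ is a hypersurface $\Delta=0$ of degree $\rho$: the dual quadric, the Pfaffian, or the Cartan cubic. It is smooth outside the locus $\rk\ell\leq\rho-2$, which has codimension $\delta(F)+2$. So for general $\varphi$, the variety $W=\{\Delta(\varphi)=0\}$ is a smooth member of $|\rho H|$, and $Y\sim W$ by \eqref{eq-rank} and Lemma \ref{lem-cut}.2. Lemma \ref{lem-cut}.1 and cases (a), (b) of Proposition \ref{prop-W} give both required statements.

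Next let $F$ be $Q_{2m-1}$, $\IG(2,2n)$ or $F_4/P_4$. Then $F=F'_{\ell_0}$, where $F'$ is one of the three varieties just treated and $\Delta(\ell_0)\neq0$. Regard $Y$ as cut out by $k+1$ equations in $F'\times Z$, the first being $\ell_0$. The base of the Cayley trick becomes
$$\p(\cO\oplus A_1\oplus\dots\oplus A_k)=Z\sqcup\Tot(H),$$
of dimension $b+1<\delta(F')$. The linear form is $\ell_0$ over $Z$ and $w\ell_0+\varphi$ over $\Tot(H)$. The same argument gives $Y\sim W$, where $W=\{\Delta(w\ell_0+\varphi)=0\}$ is a smooth cover of degree $\rho$. We conclude by cases (c), (d) of Proposition \ref{prop-W}.

\subsection{The varieties $\Gr(3,6)$, $\OG(6,12)$ and $E_7/P_7$}
Here $U$ has an invariant quartic $\Delta$. The locus $d\Delta=0$ has codimension $5$, $7$, $11$ respectively \cite{LM}, which is more than $b$.

\begin{lemma}\label{lem-freud}
If $\ell\in U_K$ and $d\Delta(\ell)\neq0$, then
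$$[F_\ell]\equiv\chi(F)-4+\big[\Spec K[w]/(w^2-\Delta(\ell))\big].$$
\end{lemma}

\begin{proof}
By Subsection \ref{sub-nf}, we may assume that $\ell$ lies in the span of $U_0$, $U_3$ and three weight vectors of $U_2$. Let $T$ be the subtorus of the derived Levi subgroup fixing these vectors. It has rank $2$, $3$, $4$ respectively. Its centraliser has type $A_1^3$, and $U^T=\C^2\otimes\C^2\otimes\C^2$.

The components of $F^T$ are closed orbits of the centraliser. The one of weight zero is thus the Segre variety $(\p^1)^3$, and $\ell$ vanishes on all the others. So $[F_\ell]\equiv\chi(F)-8+[S]$, where $S$ is the zero locus of $\ell$ in $(\p^1)^3$.

View $\ell$ as a pencil of $2\times2$ matrices $\ell(x)$, for $x\in\p^1$. The restriction of $\Delta$ to $U^T$ is a nonzero $\SL_2^3$-invariant quartic. Up to a complex constant it is therefore the discriminant of the binary form $\det\ell(x)$. Its differential at $\ell$ is nonzero, because $d\Delta(\ell)$ is $T$-invariant. It follows that $\det\ell(x)$ is not identically zero, and that no matrix $\ell(x)$ is zero.

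The fibre of $S\to\p^1$ over $x$ has class congruent to $4-\rk\ell(x)$. Hence $[S]\equiv4+[\{\det\ell(x)=0\}]$, which proves the formula.
\end{proof}

For general $\varphi$ we get $Y\sim W$, where $W$ is the smooth double cover $w^2=\Delta(\varphi)$ of $B$. We conclude by case (e) of Proposition \ref{prop-W}.

\subsection{The remaining fibres}
Let $F$ be $\LG(3,6)$, $\Gr(3,7)$, $\OG(7,14)$, $\Gr(3,8)$ or an adjoint variety. By \cite{SK}, a general $\ell\in U$ is fixed respectively by $\SL_3$ acting on $\C^3\oplus(\C^3)^*$, by $G_2$ acting on $\C^7$, by $G_2\times G_2$ acting on $\C^7\oplus\C^7$, by $\SL_3$ acting on its Lie algebra, or by a maximal torus.

\textbf{Case $b=0$.} Here $Y=F_\ell$. Let $T$ be a maximal torus of the group just listed. Then $F^T$ is finite, except for $\Gr(3,8)$, where it is a disjoint union of points and lines. So $Y\sim Y^T\sim0$.

\textbf{Case $b\geq1$.} Either $F$ is $\LG(3,6)$ or $\Gr(3,7)$ and $b=1$, or $F=\OG(7,14)$ and $b\leq2$. The dual variety of $F$ is a hypersurface $\Delta=0$ of degree $4$, $7$, $8$ respectively \cite{SK,Te}. We choose equations with a symmetry.

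Let $T\simeq\C^*$ be given by the coroot of a long root of $\SL_3$, of $G_2$, or of the diagonal in $G_2\times G_2$. It fixes a general element of $U$, so $\Delta|_{U^T}\neq0$. It acts on the standard representation with weights $1,0,-1$, of multiplicities $(2,2,2)$, $(2,3,2)$, $(4,6,4)$. A fixed subspace is the sum of its weight spaces. It follows that the part $F_0$ of $F^T$ where $\cO(1)$ has weight zero is
$$Q_1\times\p^1,\qquad(Q_2\times\p^2)\sqcup\{\mathrm{pt}\},\qquad Q_4\times\p^3.$$
Write $Q_j\times\p^i$ for the product in each case. Then $U^T=\mathrm{Hom}(\C^{i+1},\C^{j+2})$, with one more coordinate $c$ for $\Gr(3,7)$, the value at the isolated point.

Let $\Delta_0(\ell)$ be the determinant of the pull-back by $\ell$ of the quadratic form on $\C^{j+2}$, multiplied by $c$ for $\Gr(3,7)$. Non-injective maps have codimension $j+2-i$. On injective maps the pull-back is a submersion, so forms of corank at least $2$ have codimension $3$ there. Hence the locus $\Delta_0=d\Delta_0=0$ has codimension at least $2$, $2$, $3$ in $U^T$. This is more than $b$, and $\Delta_0$ is reduced.

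If $\ell$ is injective and $y\neq 0$ lies in the kernel of the pulled back form, then $\ell$ is tangent to $F_0$ at $(\ell(y),y)$. If $c=0$, it is tangent to $F_0$ at the isolated point. In both cases $\ell$ is tangent to $F$, since the normal weights of $F_0$ are nonzero. So $\Delta_0$ divides $\Delta|_{U^T}$. The degrees are equal, so the two polynomials agree up to a nonzero constant.

Now take $\varphi$ general in $U^T\otimes H^0(H)$. The function $\Delta(\varphi)$ has nonzero differential along its zero locus. We claim that $\cH$ is smooth. At a singular point $(x,u)$, the hyperplane $\varphi(u)$ would be tangent to $F$ at $x$. By biduality, $d\Delta(\varphi(u))$ would then be a nonzero multiple of evaluation at $x$. So the equation $\varphi(u)(x)$ of $\cH$ would have nonzero derivative in $u$, a contradiction. Thus $Y$ is a smooth complete intersection.

We have $Y\sim\cH^T$. The components of $F^T\times B$ of nonzero weight lie in $\cH$, and the isolated point of $F_0$ contributes a finite set. The divisor $\cH\cap(Q_j\times\p^i\times B)$ is the Cayley trick of the zero locus $W\subset Q_j\times B$ of $i+1$ general sections of $\cO(1)\boxtimes H$. So $Y\sim W$.

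For $\LG(3,6)$ and $\Gr(3,7)$, the variety $W$ is finite and $Y\sim0$. For $\OG(7,14)$, it is smooth of dimension $b\geq1$, and $K_W$ is the pull-back of $K_B+4H$. This bundle has sections by Lemma \ref{lem-adj}, so neither $W$ nor $Y$ is Hodge--Tate. This completes the proof of Theorem \ref{thm-big}. \qed

\begin{remark}
Theorem \ref{main1} fails for zero loci of globally generated homogeneous vector bundles. Let $\mathcal U$ be the tautological bundle of $\Gr(2,4)$. A general section of $S^2\mathcal U^*\boxtimes\mathcal U^*$ on $\Gr(2,4)^2$ vanishes on the Reye congruence of a web of quadrics, which is an Enriques surface. It is Hodge--Tate. Its canonical class is numerically trivial, so the class of a point is nilpotent in its big quantum cohomology.
\end{remark}

\section{Semisimplicity of the small quantum cohomology}\label{sec-small}

In this section we prove Theorem \ref{main3}. If $\QH(Y)$ is semisimple, then $Y$ appears in Theorem \ref{main2}. We go through that list, with the notation of Section \ref{sec-rad}. Note that $c_1(Y)\geq2$ throughout, since $d\geq3$. For a linear section, the inequality $2c_1(Y)\geq\dim Y$ means $k\leq\delta(X)$.

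\subsection{Known cases}
The algebra $\QH(Y)$ is semisimple for projective spaces and quadrics \cite{CMP}. It is not for $\IG(2,2n)$ with $n\geq3$, nor for $F_4/P_4$ \cite{CP,Pe}. By \cite[Theorems 1.3 and 1.5]{GLLX}, it is semisimple for a hyperplane section of $\Gr(3,8)$. By the same reference, it is semisimple for a hyperplane section of an adjoint variety exactly when the group is not simply laced.

\subsection{Semisimple cases}
The cases $k=\delta(X)$ of the next result are not covered by \cite{Pe,GLLX}. The use of monodromy follows \cite{GLLX,BBP}.

\begin{prop}
Let $X$ be $\Gr(2,2n+1)$, $\OG(5,10)$, $\LG(3,6)$ or $\Gr(3,7)$. Let $Y$ be a linear section of codimension $k\leq\delta(X)$ and dimension at least $3$. Then $\QH(Y)$ is semisimple.
\end{prop}

\begin{proof}
The algebra $A(X)$ is semisimple \cite{CMP}. We check that $h$ is invertible in it. On $\Gr(a,N)$, its eigenvalues are sums of $a$ distinct roots of $x^N=(-1)^{a-1}$. These sums do not vanish for $a=2$ and $N$ odd, nor for $(a,N)=(3,7)$. The standard presentations \cite{KT} contain the relations
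$$\begin{array}{ll}
h^2=2\sigma_2,\quad\sigma_2^2-2h\sigma_3=-q&\text{for }\LG(3,6),\\
h^2=\tau_2,\quad\tau_2^2-2h\tau_3+\tau_4=0,\quad\tau_4^2=q&\text{for }\OG(5,10).
\end{array}$$
In both cases $h=0$ forces $q=0$.

By Corollary \ref{cor-rad}, $A^\times(Y)$ is semisimple of dimension $\chi(X)-k\mu$, where $\mu=\chi(X)/c_1(X)=n,2,2,5$ respectively. By hard Lefschetz, $\dim\HH_\amb$ is $\chi(X)$ minus the sum of the $k$ largest Betti numbers of $X$. The $\delta(X)$ largest ones are
$$(n,n,n,n-1),\qquad(2,2,2,2,2,1),\qquad(2,1),\qquad(5,4).$$
So the ambient part of $A^0(Y)$, which contains its unit, has dimension $0$ for $k<\delta(X)$ and $1$ for $k=\delta(X)$. In the first case $A^0(Y)=0$ and we are done.

In the second case $d$ is even and the ambient subalgebra is semisimple. The radical $N$ of $A(Y)$ is $\Gamma$-stable and contains no nonzero invariant. Since $V$ is zero or irreducible and nontrivial, we get $N\subset V$. For $v\in N$ and $a\in A(Y)$, the Poincar\'e pairing satisfies $(v,a)=(va,1)=0$, because $va\in N\subset V$. Hence $N=0$.
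\end{proof}

\subsection{Non semisimple cases}

\begin{lemma}\label{lem-mono}
Assume that $d$ is even, $V\neq0$ and $A(Y)$ is semisimple. Then $c_1(Y)$ divides $d$, and the lattice spanned by the vanishing cycles has discriminant $\pm(\dim V+1)$.
\end{lemma}

\begin{proof}
The reflection in a vanishing cycle $\gamma$ permutes the primitive idempotents $e_i$ of $A(Y)$ and fixes a hyperplane. It is therefore a transposition, and $\gamma=c(e_i-e_j)$ for some $c\neq0$.

Let $\zeta$ be a primitive $c_1(Y)$-th root of unity. The automorphism $a\mapsto\zeta^{\deg a}a$ also permutes the $e_i$, and it multiplies $\gamma$ by $\zeta^{d/2}$. So $\zeta^{d/2}=\pm1$, and $c_1(Y)$ divides $d$.

The vanishing cycles are conjugate up to sign under the group generated by these transpositions. So they share the same $c$ up to sign, and the corresponding pairs $\{i,j\}$ form a connected graph. As $\gamma^2=\pm2$, they span a root lattice of type $A_{\dim V}$, up to sign.
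\end{proof}

The varieties of Theorem \ref{main2} not yet considered all have even dimension. They have $V\neq0$. Indeed, each is a hyperplane section of a variety whose dual is a hypersurface, and a vanishing cycle has square $\pm2$. Their pairs $(d,c_1(Y))$ are as follows.
$$\begin{array}{l|l}
\text{two quadrics}&(d,d-1)\\
\Gr(2,2n),\ n\geq3,\ k=2&(4n-6,2n-2)\\
\Gr(2,6),\ k=4&(4,2)\\
E_6/P_6,\ k=2,4&(14,10),\ (12,8)\\
\Gr(3,6),\ k=1,3&(8,5),\ (6,3)\\
\OG(6,12),\ k=1,3&(14,9),\ (12,7)\\
E_7/P_7,\ k=1,3&(26,17),\ (24,15)\\
\OG(7,14),\ k=1&(20,11)
\end{array}$$
The index divides the dimension only for $\Gr(2,6)$ with $k=4$ and $\Gr(3,6)$ with $k=3$.

In these two cases $W$ is a del Pezzo surface of degree $3$ and $2$. Formulas \eqref{eq-cayley}, \eqref{eq-rank} and Lemma \ref{lem-freud} give $\chi(Y)=15-12+9=12$ and $\chi(Y)=20-12+10=18$. The ambient cohomology has dimension $6$ and $11$, so $\dim V=6$ and $7$.

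The vanishing cycles span the orthogonal complement of $j^*H^d(X,\Z)$ in the unimodular lattice $H^d(Y,\Z)$. By Pieri's rule, the Gram matrices of $j^*H^d(X,\Z)$ in the Schubert bases are
$$\begin{pmatrix}6&3\\3&2\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&2&0\\2&6&2\\0&2&1\end{pmatrix}.$$
The vanishing lattices therefore have discriminants $\pm3$ and $\pm2$, whereas Lemma \ref{lem-mono} would require $\pm7$ and $\pm8$. So none of the remaining varieties has semisimple small quantum cohomology. This proves Theorem \ref{main3}. \qed

\begin{thebibliography}{KKPY}

\bibitem[BBP]{BBP} V.~Benedetti, S.~Billi, N.~Perrin, \emph{Monodromy and big quantum cohomology of hyperplane sections of (co)adjoint varieties}, arXiv:2610.26037.

\bibitem[BP]{BP} V.~Benedetti, N.~Perrin, \emph{Cohomology of hyperplane sections of (co)adjoint varieties}, arXiv:2207.02089.

\bibitem[Bi]{Bi} F.~Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. 140 (2004).

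\bibitem[CMP]{CMP} P.-E.~Chaput, L.~Manivel, N.~Perrin, \emph{Quantum cohomology of minuscule homogeneous spaces III}, Canad. J. Math. 62 (2010).

\bibitem[CP]{CP} P.-E.~Chaput, N.~Perrin, \emph{On the quantum cohomology of adjoint varieties}, Proc. Lond. Math. Soc. 103 (2011).

\bibitem[Co]{Co} T.~Coates, \emph{The quantum Lefschetz principle for vector bundles as a map between Givental cones}, arXiv:1405.2893.

\bibitem[CG]{CG} T.~Coates, A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007).

\bibitem[De]{De} P.~Deligne, \emph{Cohomologie des intersections compl\`etes}, SGA 7 II, Expos\'e XI.

\bibitem[Du]{Du} B.~Dubrovin, \emph{Geometry and analytic theory of Frobenius manifolds}, Proc. ICM Berlin, 1998.

\bibitem[Fu]{Fu} T.~Fujita, \emph{Classification theories of polarized varieties}, Cambridge Univ. Press, 1990.

\bibitem[GLLX]{GLLX} S.~Galkin, N.~C.~Leung, C.~Li, R.~Xiong, \emph{A-D-E diagrams, Hodge--Tate hyperplane sections and semisimple quantum cohomology}, with an appendix by P.~Belmans and M.~Reineke, arXiv:2509.01101.

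\bibitem[GMS]{GMS} S.~Galkin, A.~Mellit, M.~Smirnov, \emph{Dubrovin's conjecture for $\IG(2,6)$}, Int. Math. Res. Not. (2015).

\bibitem[HMT]{HMT} C.~Hertling, Yu.~Manin, C.~Teleman, \emph{An update on semisimple quantum cohomology and $F$-manifolds}, Proc. Steklov Inst. Math. 264 (2009).

\bibitem[Hu]{Hu} X.~Hu, \emph{Big quantum cohomology of even dimensional intersections of two quadrics}, arXiv:2109.11469.

\bibitem[Ir]{Ir} H.~Iritani, \emph{Quantum cohomology of blowups}, arXiv:2307.13555.

\bibitem[IK]{IK} H.~Iritani, Y.~Koto, \emph{Quantum cohomology of projective bundles}, arXiv:2307.03696.

\bibitem[KKPY]{KKPY} L.~Katzarkov, M.~Kontsevich, T.~Pantev, T.~Y.~Yu, \emph{Birational invariants from Hodge structures and quantum multiplication}, arXiv:2508.05105.

\bibitem[KT]{KT} A.~Kresch, H.~Tamvakis, \emph{Quantum cohomology of the Lagrangian Grassmannian}, J. Algebraic Geom. 12 (2003); \emph{Quantum cohomology of orthogonal Grassmannians}, Compos. Math. 140 (2004).

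\bibitem[Ku]{Ku} A.~Kuznetsov, \emph{Homological projective duality}, Publ. Math. IH\'ES 105 (2007).

\bibitem[LM]{LM} J.~M.~Landsberg, L.~Manivel, \emph{The projective geometry of Freudenthal's magic square}, J. Algebra 239 (2001).

\bibitem[LLYZ]{LLYZ} C.~Li, Z.~Liu, T.~Y.~Yu, C.~Zhang, \emph{Convergence and semisimplicity of big quantum cohomology of flag varieties}, arXiv:2610.28418.

\bibitem[Pe]{Pe} N.~Perrin, \emph{Semisimple quantum cohomology of some Fano varieties}, arXiv:1405.5914.

\bibitem[PS]{PS} N.~Perrin, M.~Smirnov, \emph{On the big quantum cohomology of coadjoint varieties}, arXiv:2112.12436.

\bibitem[PeSt]{PeSt} C.~Peters, J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[SK]{SK} M.~Sato, T.~Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. 65 (1977).

\bibitem[Te]{Te} E.~Tevelev, \emph{Projective duality and homogeneous spaces}, Springer, 2005.

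\bibitem[Vo]{Vo} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
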